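# Summing Over All Causal Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sum over all $N$-element causal sets is studied at order $N^2$ in the exponent, for actions that count small order intervals. With positive weights $w_j$ on $j$-element intervals, it is shown to equal $\max(1+w_0,w_1,w_2,\dots)^{N^2/4+o(N^2)}$. The analytically continued Benincasa–Dowker model therefore has three phases at this order. In all of them, typical causal sets have a vanishing density of four-element chains.

The same method controls the complete Lorentzian sum. For the 4D action with coupling $|\theta|\le0.76$, its growth rate converges in mean over $\theta$ to $\frac14\log(2\cos(\theta/2))$, and manifoldlike histories are negligible. An upper bound is obtained at every coupling.

## 1 Introduction: energy against entropy

Any theory that builds spacetime from discrete pieces must explain why they assemble into something like a manifold. In causal set theory [1] the difficulty is acute, because almost all histories have just three layers. Henson [2] observed that the Benincasa–Dowker action can be of order $N^2$ on $N$ elements, so that it can compete with the entropy of these histories. He left open what the sum over *all* causal sets then selects, while doubting that it would be four-dimensional spacetime.

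The early history of the Ising model offers a parallel. Ising's solution of the chain was a poor guide to higher dimensions. Progress came when Peierls [3] weighed the energy of a domain wall against a bound on the number of all possible walls. Later, Yang and Lee [4] showed how much can be learned by making a parameter of the partition function complex.

Both lessons apply here. A calculation within one family of causal sets cannot say what the rest of the sum does, so we need a way to handle all of them together. Once that is available for complex weights, analyticity can connect the statistical sum to the oscillating one.

Section 2 sets up the problem and describes earlier work. Section 3 divides the history space into manageable pieces. These are used in section 4 to solve the statistical model at every coupling, which answers Henson's question. Section 5 treats the Lorentzian sum. Reviews of the wider programme can be found in [5, 6].

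## 2 Causal sets and their actions

A causal set on $X=\{1,\dots,N\}$ is a transitive, irreflexive relation $\prec$, which we also regard as a set of ordered pairs. Write $I(x,y)=\{b:x\prec b\prec y\}$. Let $N_j$ be the number of pairs $x\prec y$ with $|I(x,y)|=j$, so that $N_0$ counts the links. (This is called $N_{j+1}$ in [2].) Our object of study is

$$Z_N=\sum_{C}\ \prod_{x\prec y}w_{|I(x,y)|},\tag{1}$$

where $C$ runs over all causal sets on $X$. Apart from a factor $N!$, this is the sum over unlabelled causal sets with measure $1/|\mathrm{Aut}(C)|$. The weights have *range $J$* if $w_j=1$ for all $j>J$.

The 4D Benincasa–Dowker action [7] is proportional to

$$S=N-N_0+9N_1-16N_2+8N_3.\tag{2}$$

We drop the first term, which is constant in the sum. The weight $e^{-\beta S}$ then has range 3, with

$$(w_0,w_1,w_2,w_3)=(e^{\beta},e^{-9\beta},e^{16\beta},e^{-8\beta}).\tag{3}$$

Real $\beta$ gives the statistical sum. The continuation proposed in [2] penalises links, and so corresponds to $\beta<0$. The Lorentzian sum has $\beta=-i\theta$, where $\theta=2\sqrt{2/3}\,(\ell/\ell_p)^2$ in the normalisation of [8] and $\ell$ is the discreteness scale. The actions for other dimensions [9] also have finite range. Their "smeared" versions have infinite range, with $w_j\to1$.

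### 2.1 What is already known?

At $\beta=0$, Kleitman and Rothschild [10] showed that $Z_N=2^{N^2/4+o(N^2)}$ and that three-layer "KR orders" dominate. Dhar, and Prömel, Steger and Taraz, studied the count at a fixed number of relations [11]. With the action present, simulations have found phase transitions in dimensionally restricted history spaces [12]. The unrestricted space has been sampled for very small $N$ [13].

In the Lorentzian case, Loomis and Carlip [14] treated two-layer orders. They found the saddle-point contribution $|2\cos(\theta/2)|^{N^2/4}$, and suppression in a window beginning at $\theta\approx2.11$. Mathur, Singh and Surya [15] extended this to classes with more layers, keeping only the link term of the action. Carlip, Carlip and Surya [8, 16] argued that the other terms are negligible for layered orders.

These are all sums over restricted classes. The choice of class matters, since [15] also exhibits one that is not suppressed. To our knowledge, the growth rate of the complete sum has not previously been determined at any non-trivial coupling, in either signature.

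### 2.2 Recognising the continuum

We need only two features of manifoldlike causal sets. Sprinkle $N$ points into a fixed, bounded, open region of a globally hyperbolic spacetime. Four points form a chain with positive probability, so the number of four-element chains is typically of order $N^4$. Also, almost every related pair bounds an interval of positive volume. By dominated convergence, the mean of each $N_j$ is then $o(N^2)$.

A causal set is determined by its links. Hence *any class with $o(N^2)$ links has at most $e^{o(N^2)}$ members*.

## 3 Dividing up the history space

Only related pairs with small intervals contribute to the action. The aim of this section is to confine such pairs to a set of about $N^2/4$ candidates, using very little information about the causal set. The construction adapts the container method of Kleitman and Winston [17], later generalised in [18]. We need a true partition of the history space, since overlapping pieces would spoil the cancellations in section 5. All implied constants depend only on $J$.

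**Lemma 1.** *Fix $J\ge0$. The causal sets on $X$ can be partitioned into $\exp(O(N^{5/3}\log N))$ cells. Each cell comes with a partition of $X\times X$ into sets $D$ (denied), $L$ (long) and $U$ (undecided), and a set $Y\subseteq L\cup U$, with the following properties.*

*(a) The cell consists of exactly those causal sets that contain $Y$ and avoid $D$. In each of them, every pair in $L$ is related and has $|I|>J$.*

*(b) $|Y|=O(N^{5/3})$, and $D$ contains the diagonal and the reverse of every pair in $L$.*

*(c) Call a triple $(x,b,y)$ open if $(x,b),(b,y)\notin D$ but $(x,y)\notin L$. There are $O(N^{8/3})$ open triples.*

*Proof.* We interrogate an unknown causal set with questions of the form "is $x\prec y$?". Put $t=\lceil N^{1/3}\rceil$. There is one round for each $b\in X$, taken in order. At the end of round $b$, we record $b$ as a *witness* for $(x,y)$ if both $x\prec b$ and $b\prec y$ were confirmed in that round.

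In round $b$, let $H$ be the set of pairs with at most $J$ witnesses from earlier rounds. Start with $A=B=X\setminus\{b\}$ and counters $d(y)=0$. Call $y$ a *partner* of $x$ if $y\in B$ and $(x,y)\in H$. As long as some $x\in A$ has at least $t^2$ partners, do the following.

1. Remove the least such $x$ from $A$, and ask whether $x\prec b$.
2. If the answer is yes, add 1 to $d(y)$ for every partner $y$ of $x$. Then remove from $B$, in increasing order, each $y$ whose counter has reached $t$, asking whether $b\prec y$.

A cell is a non-empty class of causal sets giving the same sequence of answers. Let $Y$ be the set of confirmed pairs and $L$ the set of pairs with more than $J$ witnesses. Let $D$ consist of the pairs answered no, the diagonal, and the reverses of the pairs in $L$. Let $U$ be the complement of $D\cup L$. Since the procedure is deterministic, (a) holds.

Now count the positive answers. Each one in step 1 adds at least $t^2$ to $\sum_y d(y)$, which never exceeds $tN$. There are thus at most $N/t$ of these per round. Each one in step 2 gives a new witness to $t$ pairs of $H$, and a pair can gain a witness while in $H$ at most $J+1$ times. The total is therefore at most

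$$m=(J+2)N^2/t=O(N^{5/3}).$$

This proves (b). At most $2N^2$ questions are asked, and the positions of the positive answers determine the cell. So there are at most $(2N^2+1)^m$ cells.

Finally, let $(x,b,y)$ be open. Then $(x,y)\in H$ in round $b$. When that round ends, fewer than $t^2N$ pairs of $H$ lie in $A\times B$. If $(x,y)$ is not among them, then one of $(x,b)$ and $(b,y)$ was asked about, and it lies in $Y$ because it is not in $D$. The number of open triples is thus at most $t^2N^2+2N|Y|$. ∎

### 3.1 The graph of a cell

Let $G$ be the graph on $X$ joining $x$ and $y$ whenever $(x,y)$ or $(y,x)$ lies in $U$. By (b), an edge of $G$ belongs to $L$ in neither direction.

Given a triangle of $G$, direct each of its edges so that it lies in $U$. Two of the edges form a directed path, which is an open triple. So $G$ has $O(N^{8/3})$ triangles. A graph with $e$ edges has at least $e(4e-N^2)/3N$ triangles [19], and therefore

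$$e(G)\le N^2/4+O(N^{5/3}).\tag{4}$$

Call an edge *double* if both of its directions lie in $U$. Suppose that $b$ meets $k_b$ double edges. For any two of their other endpoints $x,y$, at least one of $(x,y)$ and $(y,x)$ is outside $L$. Thus $b$ is the middle of at least $k_b^2/2$ open triples. By the Cauchy–Schwarz inequality, there are $O(N^{11/6})$ double edges.

## 4 The statistical sum

### 4.1 The free energy

For positive weights, two simple families suggest themselves. First, split $X$ as evenly as possible into two layers, and sum over all sets of links from the lower layer to the upper. This gives

$$Z_N\ge(1+w_0)^{\lfloor N^2/4\rfloor}.\tag{5}$$

Second, take two nearly equal layers with a third layer of just $j$ elements between them. Let every element precede all those in higher layers. Every pair from bottom to top in this *pinched* causal set has a $j$-element interval, so

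$$Z_N\ge w_j^{\lfloor(N-j)^2/4\rfloor}\,w_0^{\,j(N-j)}.\tag{6}$$

These elementary bounds already show that sprinklings lose at any fixed coupling. The substance of the following theorem is that nothing else in the history space does better than these two families.

**Theorem 1.** *Let $w_j=e^{a_j}$ with $a_j$ real. Put $M=\max(1+w_0,\sup_{j\ge1}w_j)$ and $a=\sup_j|a_j|$. If the weights have range $J$, then*

$$\log Z_N=\tfrac14N^2\log M+O\big((1+a)N^{5/3}\log N\big).\tag{7}$$

*For any fixed weights with $a_j\to0$, the same formula holds with error $o(N^2)$.*

*Proof.* Suppose first that the range is $J$. The lower bound follows from (5) and (6).

For the upper bound, fix a cell and one of the $N!$ orderings of $X$. Consider the members of the cell whose relations all point forward in this ordering. Decide the forward pairs one at a time, in order of increasing separation. When $(x,y)$ is reached, $I(x,y)$ is already known.

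If it has $k\ge1$ elements, then $x\prec y$ is forced, with weight $w_k$. If it is empty, there are at most two options, with weights $1$ and $w_0$. In either case the options have total weight at most $M$. For a pair outside $U$, at most one option is compatible with the cell, and it has weight 1.

At most $e(G)$ forward pairs lie in $U$. Summing over the decisions from last to first, and then over orderings, gives

$$\text{weight of the cell}\le N!\,M^{e(G)}.\tag{8}$$

Lemma 1 and (4) now give (7).

If only $a_j\to0$, replace $a_j$ by 0 for $j>J$. This changes the logarithm of each weight by at most $N^2\sup_{j>J}|a_j|$, and for large $J$ it leaves $M$ unchanged. Let $N\to\infty$ and then $J\to\infty$. ∎

### 4.2 How much time is there?

Knowing the free energy does not yet tell us the shape of a typical history. However, (8) shows that only cells which nearly saturate (4) matter, and such cells have little room for time.

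**Theorem 2.** *For each $\delta>0$ there is an $\eta>0$ with the following property. For positive weights of range $J$, and $N\ge N_*(\delta,J)$, the probability of having more than $\delta N^4$ four-element chains is at most*

$$M^{-\eta N^2}\exp\big(O((1+a)N^{5/3}\log N)\big).$$

*For fixed positive weights with $a_j\to0$, it is at most $e^{-cN^2}$ for some $c>0$ and all large $N$.*

Two standard facts are needed. The *triangle removal lemma* [20] says that a graph with $o(N^3)$ triangles can be made triangle-free by deleting $o(N^2)$ edges. The *Erdős–Simonovits stability theorem* [21] says that a triangle-free graph with $N^2/4-o(N^2)$ edges differs from a balanced complete bipartite graph in $o(N^2)$ pairs.

*Proof.* Consider any sequence of cells with $o(N^3)$ open triples and $e(G)\ge N^2/4-o(N^2)$, and take a causal set from each. We claim that these have $o(N^4)$ four-element chains.

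By the two facts, $X$ splits into two nearly equal sides such that $G$ agrees with the complete bipartite graph between them on all but $o(N^2)$ pairs. Choose $x_1,x_2,x_3,x_4,y$ independently and uniformly from $X$. With probability $1-o(1)$ the sample is *good*: no triple from it is open, and two of its elements are adjacent exactly when they lie on opposite sides.

Suppose that the sample is good and $x_1\prec x_2\prec x_3\prec x_4$. Related pairs are not in $D$, so $(x_1,x_3)$, $(x_2,x_4)$ and $(x_1,x_4)$ all lie in $L$. These pairs are not edges of $G$, so the four elements lie on one side.

If $y$ lies on the other side, it is adjacent to all four. In particular, $(x_2,y)\in U$ or $(y,x_2)\in U$. In the first case the triple $(x_1,x_2,y)$ gives $(x_1,y)\in L$. In the second, $(y,x_2,x_3)$ gives $(y,x_3)\in L$. Both contradict adjacency.

But given the $x_i$, the element $y$ lies opposite $x_2$ with probability $\frac12+o(1)$. So the probability that the $x_i$ form a chain is $o(1)$, which proves the claim.

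It follows that there is an $\eta>0$, depending only on $\delta$, such that for large $N$ every causal set with more than $\delta N^4$ such chains lies in a cell with $e(G)\le(\frac14-\eta)N^2$. Apply (8) to these cells and divide by (7). For infinite range, truncate as before, choosing $J$ so that $2\sup_{j>J}|a_j|<\eta\log M$. ∎

A sprinkling has a positive density of four-element chains. Theorem 2 therefore excludes a continuum phase for the actions of every dimension, smeared or not, including at their transition points.

### 4.3 The three phases in four dimensions

Inserting (3) into Theorem 1 gives

$$f(\beta):=\lim_{N\to\infty}\frac{\log Z_N}{N^2}=\frac14\max\{\log(1+e^\beta),\,-9\beta,\,16\beta\}.\tag{9}$$

There are exactly two transitions, both of first order. They occur at the roots $\beta_-\approx-0.073$ of $1+e^\beta=e^{-9\beta}$ and $\beta_+\approx0.045$ of $1+e^\beta=e^{16\beta}$.

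Away from these points, $\log M$ is differentiable in $a_0,\dots,a_3$. The mean of $e^{\epsilon N_j}$ is the ratio of two partition functions, with $a_j$ shifted by $\epsilon$ in the numerator. Markov's inequality, with small $\epsilon$ of either sign, then shows that $N_j/N^2$ converges in probability to $\frac14\,\partial\log M/\partial a_j$. The only non-zero limits for $j\le3$ are these:

| Coupling | Limit | Family attaining (9) |
|---|---|---|
| $\beta<\beta_-$ | $N_1/N^2\to1/4$ | pinched through one element |
| $\beta_-<\beta<\beta_+$ | $N_0/N^2\to1/(4+4e^{-\beta})$ | randomly linked layers |
| $\beta>\beta_+$ | $N_2/N^2\to1/4$ | pinched through two elements |

The action does defeat the KR orders, as anticipated in [2]. But for negative $\beta$ their place is taken first by more sparsely linked orders, and then by orders with the interval counts of a pinch. Any class with $N_0+\dots+N_3=o(N^2)$ has probability at most $e^{-(f(\beta)-o(1))N^2}$, and $f(\beta)>0.16$ for all $\beta$.

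Letting $\beta$ depend on $N$ does not help. For the weights (3), $\log M$ is bounded below by a positive multiple of $1+a$, so the probability in Theorem 2 tends to zero uniformly in $\beta$. Nor do these conclusions depend on boundary terms of size $o(N^2)$, or on factors of at most $N!$ from the treatment of labels.

## 5 Towards the quantum sum

When the weights are phases, bounding each term by its modulus gives only $2^{N^2/4+o(N^2)}$. Worse, we cannot discard a class of histories merely because it is rare, since it may outweigh what survives the cancellations among the others. Every history must be accounted for.

For $\lambda>1$, put $s=\lambda^{-1/(J+1)}$, and consider the conditions

$$|1+w_0|\le\lambda,\qquad 1+s|w_0|\le\lambda,\qquad |w_k|\le\lambda s^k\quad(0\le k\le J).\tag{10}$$

**Theorem 3.** *If complex weights of range $J$ satisfy (10), then $|Z_N|\le\lambda^{N^2/4}e^{o(N^2)}$. The error term depends only on $J$ and an upper bound for $\lambda$.*

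The idea is that an undecided pair either contributes a free factor $1+w_0$, or else uses up some of the limited influence of other pairs on the action.

### 5.1 A model for the cancellations

A *network* is a finite directed acyclic graph. Each node $e$ carries a variable $r_e\in\{0,1\}$, an integer *offset* $o_e\ge0$, and a *count*

$$k_e=o_e+\sum_{f\to e}r_f.$$

Some variables may have prescribed values. Some pairs of nodes may be *in conflict*, meaning that their variables cannot both be 1. The *amplitude* of the network is

$$\mathcal A=\sum_r\prod_e\phi(r_e,k_e),$$

summed over the allowed assignments. Here $\phi(1,k)=w_k$ and $\phi(0,0)=1$, while $\phi(0,k)=0$ for $k\ge1$. The last rule will express transitivity.

**Lemma 2.** *Under (10), a network with $n$ nodes has $|\mathcal A|\le\lambda^n$.*

*Proof.* We use a weighted branching argument, in the style of the "measure and conquer" analysis of algorithms [22]. Put $p_k=\lambda s^k$ for $k\le J$ and $p_k=1$ for $k>J$. Then $1\le p_k\le\lambda$ and $|w_k|\le p_k$ for all $k$, and $p_{k+1}=sp_k$ for $k\le J$.

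Give a node *cost* 1 if it is prescribed to be 0, and cost $p_{o_e}$ otherwise. We show by induction on $n$ that $|\mathcal A|$ is at most the product of the costs. The case $n=0$ is trivial.

Choose a node $f$ with no incoming arrows, and let $\Pi$ be the product of the other costs. Fixing $r_f=0$ or $1$ and deleting $f$ leaves a smaller network, with amplitude $\mathcal A_0$ or $\mathcal A_1$. In the second case, the offsets of the targets of $f$ rise by one, and the nodes in conflict with $f$ become prescribed to be 0. If this contradicts an earlier prescription, put $\mathcal A_1=0$. No cost increases, so $|\mathcal A_0|,|\mathcal A_1|\le\Pi$.

If $r_f$ is prescribed or $o_f\ge1$, at most one value of $r_f$ contributes. Its factor is bounded by the cost of $f$, and we are done.

Otherwise $f$ costs $\lambda$, and $\mathcal A=\mathcal A_0+w_0\mathcal A_1$. Take the first of the following cases that applies.

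1. Some target of $f$ is prescribed to be 0, or some node in conflict with $f$ has positive offset or is prescribed to be 1. Then $\mathcal A_1=0$.
2. Some target has offset at most $J$. Setting $r_f=1$ multiplies its cost by at most $s$.
3. Some node in conflict with $f$ is unprescribed. Its cost falls from $\lambda$ to 1, and $1/\lambda\le s$.
4. Every target has offset greater than $J$, and every node in conflict with $f$ is already prescribed to be 0. Then $\mathcal A_1=\mathcal A_0$.

In the first three cases $|\mathcal A_1|\le s\Pi$, so $|\mathcal A|\le(1+s|w_0|)\Pi$. In the last, $|\mathcal A|\le|1+w_0|\Pi$. Both bounds are at most $\lambda\Pi$. ∎

### 5.2 From cells to networks

*Proof of Theorem 3.* Fix a cell. By the triangle removal lemma, deleting $o(N^2)$ edges makes $G$ triangle-free, uniformly over cells. Let $E$ consist of the pairs in $U$ that lie on a deleted edge, lie on a double edge, or belong to $Y$. Then $|E|=o(N^2)$.

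Put $V=U\setminus E$. These pairs will be the nodes. They form an oriented graph on $X$ with no triangles, and $|V|\le e(G)$.

Split the cell into at most $2^{|E|}$ non-empty parts, according to which pairs of $E$ are related. Within one part, the related pairs outside $V$ form a fixed set $R$. By Lemma 1(a), the part consists of *all* causal sets that agree with $R$ outside $V$. Let $r_e$ indicate whether $e\in V$ is related.

*The pairs in $V$.* Let $e=(x,y)\in V$. Since $V$ has no triangles, there is no $b$ for which both $(x,b)$ and $(b,y)$ lie in $V$. Let $o_e$ count the elements $b$ for which both lie in $R$. Draw an arrow $f\to e$ whenever one of the two is $f\in V$ and the other lies in $R$. Then $k_e=|I(x,y)|$. The factor $\phi(r_e,k_e)$ supplies the weight of $e$, and also enforces every transitivity condition whose conclusion is $x\prec y$.

The arrows form no cycle. To see this, choose a numbering $\sigma$ of $X$ that increases along every pair in $R$. Assign to each node $(x,y)$ the number $\sigma(y)-\sigma(x)$. This number strictly increases along each arrow.

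*The remaining transitivity conditions.* If $(x,y)\in R$, there is nothing to impose. If $(x,y)\notin R\cup V$, including the case $x=y$, then for each $b$ the pairs $(x,b)$ and $(b,y)$ cannot both be related. Each such condition is a conflict, a prescription, or automatically true.

*The remaining weights.* Pairs in $L$ have weight 1. For each $e\in E\cap R$, write

$$w_{|I(e)|}=1+\sum_{T\subseteq X,\ |T|\le J}(w_{|T|}-1)\,\mathbf 1[I(e)=T],$$

and multiply out. A term is specified by a subset $E'\subseteq E\cap R$ and a set $T_e$ for each $e\in E'$. Its coefficient has modulus at most $(1+\lambda)^{|E|}$.

For $e=(x,y)$, the condition $I(e)=T_e$ says that $(x,b)$ and $(b,y)$ are both related when $b\in T_e$, and not both related otherwise. This again amounts to prescriptions and conflicts, unless it is impossible. So each term contributes its coefficient times a network amplitude, or zero.

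It remains to count the terms. Let $Q$ be the set of all pairs $(x,b)$ and $(b,y)$ with $e=(x,y)\in E'$ and $b\in T_e$. Then $|Q|\le2J|E|$. If the term is non-zero for some causal set, that causal set contains $Q$, and so

$$T_e=\{b:(x,b),(b,y)\in Q\}.$$

Thus $E'$ and $Q$ determine the term. The number of terms that are not identically zero is at most

$$2^{|E|}\sum_{k\le2J|E|}\binom{N^2}{k}=e^{o(N^2)}.$$

By Lemma 2, the sum over the cell has modulus at most $\lambda^{e(G)}e^{o(N^2)}$. Now use (4) and add up the cells. ∎

### 5.3 The Lorentzian growth rate

Let $S=\sum_{j\le J}c_jN_j$ be any action of finite range with real coefficients, normalised so that $c_0=-1$. Write $Z_N(\beta)=\sum_Ce^{-\beta S(C)}$. Let $\lambda_J$ be the root in $(1,2)$ of

$$\lambda(\lambda-1)^{J+1}=1.$$

**Theorem 4.** *For every real $\theta$,*

$$\limsup_{N\to\infty}\frac{\log|Z_N(-i\theta)|}{N^2}\le\frac14\log\max\{2|\cos(\theta/2)|,\ \lambda_J\}.\tag{11}$$

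*If $0<\theta_0<\pi$ and $2\cos(\theta_0/2)>\lambda_J$, then*

$$\lim_{N\to\infty}\int_{-\theta_0}^{\theta_0}\left|\frac{\log|Z_N(-i\theta)|}{N^2}-\frac14\log\big(2\cos(\theta/2)\big)\right|d\theta=0.\tag{12}$$

*Proof.* For weights of modulus 1, the third condition in (10) holds strictly, and the second is equivalent to $\lambda\ge\lambda_J$. Since $|1+w_0|=2|\cos(\theta/2)|$, Theorem 3 gives (11).

For (12), we must show that no further cancellation occurs. Choose $\theta_1\in(\theta_0,\pi)$ with $2\cos(\theta_1/2)>\lambda_J$, and take $\lambda=|1+e^\beta|$. On the segment $\mathrm{Re}\,\beta=0$, $|\mathrm{Im}\,\beta|\le\theta_1$, the second and third conditions in (10) hold strictly. By continuity, (10) holds throughout a rectangle

$$\Omega=\{0\le\mathrm{Re}\,\beta\le h,\ |\mathrm{Im}\,\beta|\le\theta_1\}$$

for some $h>0$. The function

$$v_N(\beta)=N^{-2}\log|Z_N(\beta)|-\tfrac14\log|1+e^\beta|$$

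is subharmonic near $\Omega$, because $Z_N$ is entire and $1+e^\beta$ has no zeros there. Theorem 3 gives $v_N\le\epsilon_N$ on $\Omega$, where $\epsilon_N\to0$. At the real point $\beta_0=h/2$ all the weights are positive, so (5) gives $v_N(\beta_0)\ge-o(1)$.

Let $\omega$ be harmonic measure on $\partial\Omega$ as seen from $\beta_0$. A subharmonic function satisfies $v(\beta_0)\le\int v\,d\omega$ [23]. Therefore

$$0\le\int_{\partial\Omega}(\epsilon_N-v_N)\,d\omega\le\epsilon_N-v_N(\beta_0)\longrightarrow0.$$

The integrand is non-negative. The measure $\omega$ has a continuous positive density on each open side of the rectangle, so this density is bounded below on the segment from $-i\theta_0$ to $i\theta_0$. This proves (12). ∎

For the 4D action, $J=3$. Since $1.857\times0.857^4>1$, we have $\lambda_3<1.857<2\cos0.38$. So (12) holds with $\theta_0=0.76$, which covers $\ell\le0.68\,\ell_p$. For the link action of [15], $\lambda_0$ is the golden ratio, and any $\theta_0<2\pi/5$ is allowed.

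In these ranges, the two-layer saddle of Loomis and Carlip gives the growth rate of the entire sum. The convergence is in mean, and hence in measure. Passing to a subsequence shows that (11) is an equality for almost every $\theta$ in the range. We have not excluded zeros of $Z_N$ close to particular couplings.

The rate is positive, whereas any class with $o(N^2)$ links contributes at most $e^{o(N^2)}$ in modulus. Outside a set of couplings whose length tends to zero, manifoldlike histories therefore supply at most a fraction $e^{-cN^2}$ of the amplitude, for some $c>0$.

Theorem 4 also tests the use of analytic continuation. The Lorentzian rate is the real part of the continuation of the *middle* branch of (9). The outer branches, on which the action has eliminated the randomly linked layers, become purely imaginary at $\beta=-i\theta$. They would wrongly predict a growth rate of zero.

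## 6 Conclusion: what is left to sum

The statistical sum over all causal sets can be solved at leading order without simulations, for every action in the Benincasa–Dowker family and every real coupling. The non-locality of the action is enough to overcome the KR entropy. But it also rewards other thin configurations at order $N^2$, and no continuum phase results. By Theorems 1 and 2, no fixed choice of decaying interval coefficients can change this. A statistical model with a continuum phase must restrict the history space, use a different kind of action or measure, or scale a different set of coefficients with $N$.

For the Lorentzian sum the solution is partial. It covers actions of finite range at weak coupling, where manifoldlike histories again fail to dominate. It does not reach the window in which layered orders have been argued to be suppressed. There we have only the bound $|Z_N|\le1.857^{N^2/4+o(N^2)}$ in four dimensions. This shows that interference removes a definite part of the entropy even when every causal set is included, but it does not decide whether the remainder is large or small. The reduction of section 5.2 holds at all couplings, so any better bound on the network amplitudes would immediately improve the bound on the complete sum.

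## References

[1] L. Bombelli, J. Lee, D. Meyer and R. D. Sorkin, Phys. Rev. Lett. **59**, 521 (1987).

[2] J. Henson, *Discovering the discrete universe*, arXiv:1003.5890.

[3] R. Peierls, Proc. Camb. Phil. Soc. **32**, 477 (1936).

[4] C. N. Yang and T. D. Lee, Phys. Rev. **87**, 404 (1952).

[5] S. Surya, Living Rev. Rel. **22**, 5 (2019), arXiv:1903.11544.

[6] S. Carlip, *Causal sets and an emerging continuum*, arXiv:2405.14059.

[7] D. M. T. Benincasa and F. Dowker, Phys. Rev. Lett. **104**, 181301 (2010).

[8] P. Carlip, S. Carlip and S. Surya, Class. Quant. Grav. **40**, 095004 (2023), arXiv:2209.00327.

[9] F. Dowker and L. Glaser, Class. Quant. Grav. **30**, 195016 (2013); L. Glaser, Class. Quant. Grav. **31**, 095007 (2014).

[10] D. J. Kleitman and B. L. Rothschild, Trans. Amer. Math. Soc. **205**, 205 (1975).

[11] D. Dhar, J. Math. Phys. **19**, 1711 (1978); H. J. Prömel, A. Steger and A. Taraz, J. Combin. Theory A **94**, 230 (2001).

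[12] S. Surya, Class. Quant. Grav. **29**, 132001 (2012); L. Glaser, D. O'Connor and S. Surya, arXiv:1706.06432; W. J. Cunningham and S. Surya, arXiv:1908.11647.

[13] S. Ferguson, A. Nasiri and P. Wallden, arXiv:2506.19538.

[14] S. P. Loomis and S. Carlip, Class. Quant. Grav. **35**, 024002 (2018), arXiv:1709.00064.

[15] A. Mathur, A. A. Singh and S. Surya, Class. Quant. Grav. **38**, 045017 (2021), arXiv:2009.07623.

[16] P. Carlip, S. Carlip and S. Surya, *The Einstein–Hilbert action for entropically dominant causal sets*, arXiv:2311.18238.

[17] D. J. Kleitman and K. J. Winston, Discrete Math. **41**, 167 (1982).

[18] J. Balogh, R. Morris and W. Samotij, J. Amer. Math. Soc. **28**, 669 (2015); D. Saxton and A. Thomason, Invent. Math. **201**, 925 (2015).

[19] J. W. Moon and L. Moser, Magyar Tud. Akad. Mat. Kutató Int. Közl. **7**, 283 (1962).

[20] I. Z. Ruzsa and E. Szemerédi, Colloq. Math. Soc. János Bolyai **18**, 939 (1978).

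[21] M. Simonovits, in *Theory of Graphs (Tihany, 1966)*, p. 279, Academic Press, 1968.

[22] F. V. Fomin, F. Grandoni and D. Kratsch, J. ACM **56**, article 25 (2009).

[23] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
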